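# A short proof of the classification of skew morphisms of cyclic groups of odd prime power order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovács and Nedela proved that the cyclic group of order $p^e$, with $p$ odd, has exactly $(p-1)(p^{2e-1}-p^{2e-2}+2)/(p+1)$ skew morphisms. We give a short proof from first principles. It shows that every skew morphism, whatever its order, becomes multiplication by a constant in a suitable coordinate $y=1+q+\dots+q^{x-1}$.

## 1. Introduction

Throughout, $p$ is an odd prime and $n=p^e$ with $e\ge1$. A *skew morphism* of $\mathbb Z_n$, in the sense of Jajcay and Širáň [7], is a permutation $s$ of $\mathbb Z_n$ with $s(0)=0$ such that
$$s(x+y)=s(x)+s^{\pi(x)}(y)\qquad(x,y\in\mathbb Z_n)$$
for some function $\pi:\mathbb Z_n\to\mathbb Z$.

Let $U=1+p\mathbb Z_n$, a subgroup of $\mathbb Z_n^\times$ of order $p^{e-1}$. For an element $q$ of any ring and an integer $x\ge0$, put
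$$[x]_q=1+q+\dots+q^{x-1}.$$
If $q\in U$, then $x\mapsto[x]_q$ induces a permutation of $\mathbb Z_n$ (Section 2). So for $q\in U$ and $r\in\mathbb Z_n^\times$ we can define a permutation $\varphi_{q,r}$ of $\mathbb Z_n$ by
$$[\varphi_{q,r}(x)]_q=r\,[x]_q .$$

**Theorem.**

(a) *The skew morphisms of $\mathbb Z_n$ are exactly the permutations $\varphi_{q,r}$, where $q\in U$, $r\in\mathbb Z_n^\times$, and either $r\in U$ or $q\in\langle r\rangle$.*

(b) *$\varphi_{q,r}=\varphi_{q',r'}$ if and only if $r=r'$ and $(q-q')(r-1)=0$ in $\mathbb Z_n$.*

(c) *The number of skew morphisms of $\mathbb Z_n$ is*
$$\frac{(p-1)(p^{2e-1}-p^{2e-2}+2)}{p+1}.$$

**Previous work.** Part (c) is the main theorem of Kovács and Nedela [9, Theorem 2]. The case $e=2$ was proved earlier in [8] and reproved in [2]. The proof in [9] is the only proof for general $e$ that I know of. It treats skew morphisms of $p$-power order separately from the others, and it relies on:

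- results on the orders and orbits of skew morphisms from the Schur ring paper [8];
- Huppert's theorem [5, III.11.5] that, for odd $p$, a product of two cyclic $p$-groups is metacyclic;
- the theory of regular $p$-groups;
- the classification of non-split metacyclic $p$-groups;
- results on the automorphism groups of split and non-split metacyclic $p$-groups.

The related enumeration of complete regular dessins in [4] also goes through metacyclic groups and their automorphisms. For other cyclic groups see [1] and the introduction of [3].

**What is new.** The proof in Sections 2–5 uses none of the results listed above. It needs only basic facts about finite groups and polynomials, and it has no induction on $e$. There are two main steps, and both apply to all skew morphisms at once. Let $t$ be the translation $x\mapsto x+1$ and let $c$ be the commutator of $s$ and $t$.

1. We show that $tct^{-1}=c^q$ for some $q\in U$ (Proposition 2).
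2. We show that this relation forces $s=\varphi_{q,r}$ for some $r$ (Proposition 3).

The same relation gives the uniqueness statement (b).

The coordinates $[x]_q$, and the case $r\in U$ of (a) and (b), are due to Kovács and Nedela. The first step in the proof of Proposition 2 is Itô's argument [6] that a product of two abelian groups is metabelian, which we give in full.

The description for $r\notin U$ appears to be new. It replaces a four-parameter list in [9]. That list, as printed in the arXiv version, needs a correction that does not affect the count. The appendix gives a counterexample and derives the corrected list from the Theorem. The proof of the Theorem does not use the appendix.

**Conventions.** Permutations are composed from right to left, $[g,h]=ghg^{-1}h^{-1}$, and $|g|$ is the order of $g$. Residues are represented by non-negative integers where necessary. With $t(x)=x+1$, the definition says that a permutation $s$ fixing $0$ is a skew morphism if and only if
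$$st^x\in t^{s(x)}\langle s\rangle\quad\text{for all }x. \tag{1}$$

## 2. Geometric sums

We shall use the identities
$$[x+y]_q=[x]_q+q^x[y]_q,\qquad [xy]_q=[x]_q\,[y]_{q^x},\qquad q^x=1+(q-1)[x]_q. \tag{2}$$
Let $v$ be the $p$-adic valuation. The following is a standard estimate of "lifting the exponent" type.

**Lemma 1.** *If $q\equiv q'\equiv1\pmod p$ and $x\ge1$ are integers, then*
$$v\big([x]_q-[x]_{q'}\big)\ge v(x)+v(q-q').$$
*In particular $v([x]_q)=v(x)$.*

*Proof.* By the binomial theorem, $[x]_q=\sum_{k\ge0}\binom{x}{k+1}(q-1)^k$. The term with $k=0$ does not depend on $q$. For $k\ge1$, the difference $(q-1)^k-(q'-1)^k$ is divisible by $p^{k-1}(q-q')$. The coefficient $\binom x{k+1}=\frac{x}{k+1}\binom{x-1}{k}$ has valuation at least $v(x)-(k-1)$, because $k+1<p^k$. This proves the inequality. Taking $q'=1$ gives $v([x]_q-x)>v(x)$, and hence the last assertion. ∎

By Lemma 1, $[x+y]_q-[x]_q=q^x[y]_q$ is divisible by $n$ exactly when $y$ is. So for $q\in U$ the map
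$$f_q:\mathbb Z_n\to\mathbb Z_n,\qquad f_q(x)=[x]_q,$$
is well defined and bijective. The last identity in (2) then gives
$$\langle r\rangle=1+(r-1)\mathbb Z_n\qquad\text{for all }r\in U. \tag{3}$$
In particular, $U=\langle1+p\rangle$ is cyclic.

## 3. The commutator

**Proposition 2.** *Let $s$ be a skew morphism of $\mathbb Z_n$ and let $c=[s,t]$. Then $c^n=1$, and $tct^{-1}=c^q$ for some $q\in U$.*

*Proof.* Let $G=\langle s,t\rangle$. By (1), the set $\langle t\rangle\langle s\rangle$ is closed under left multiplication by $s$ and $t$, so it equals $G$. Taking inverses gives $G=\langle s\rangle\langle t\rangle$. Thus for each $j\ge0$ there is an integer $j^*\ge0$ with $ts^j\in s^{j^*}\langle t\rangle$. Let $M$ be the subgroup generated by all the commutators $[s^j,t^x]$.

*Step 1: $M$ is an abelian normal subgroup of exponent dividing $n$.* The commutator $[g,h]$ is unchanged if $h$ is multiplied on the right by an element commuting with $g$, or if $g$ is multiplied on the right by an element commuting with $h$. Therefore
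$$
\begin{aligned}
s\,[s^j,t^x]\,s^{-1}&=[s^j,\,st^xs^{-1}]=[s^j,t^{s(x)}],\\
t\,[s^j,t^x]\,t^{-1}&=[ts^jt^{-1},\,t^x]=[s^{j^*},t^x].
\end{aligned}\tag{4}
$$
So $M$ is normal in $G$. Let $\sigma$ and $\tau$ be the automorphisms of $M$ given by conjugation by $s$ and $t$. They commute, since in (4) one changes only $x$ and the other only $j$. Hence all commutators of $G$ centralise $M$, and $M$ is abelian.

Since $M$ is normal in a transitive group, its orbits have a common length, which divides $n$. Since $M$ is abelian, it induces a regular group on each orbit. So $g^n=1$ for every $g\in M$, and in particular $c^n=1$.

*Step 2: $M$ is cyclic.* Write $M$ additively, and let $R=\mathbb Z[\sigma,\tau]$, a commutative ring of endomorphisms of $M$. The identities $[g,hk]=[g,h]\cdot h[g,k]h^{-1}$ and $[gk,h]=g[k,h]g^{-1}\cdot[g,h]$ give, by induction,
$$[s^j,t^x]=[j]_\sigma\,[x]_\tau\,c .$$
Thus $M=Rc$. As $R$ is commutative, an element of $R$ that kills $c$ kills all of $M$. So $\rho\mapsto\rho c$ is an isomorphism of additive groups $R\to M$.

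Put $\alpha=s(1)$ and $\beta=s(2)$, and take $j=1$ in (4). The first line with $x=1,2$ and the second line with $x=1$ become the following identities in $R$:
$$\sigma=[\alpha]_\tau,\qquad \sigma\,[2]_\tau=[\beta]_\tau,\qquad \tau=[1^*]_\sigma . \tag{5}$$

By the first identity, $R=\mathbb Z[\tau]$. We have $\tau^n=1$, and $X^n-1=(X-1)^n$ over $\mathbb F_p$. Hence $R/pR\cong\mathbb F_p[X]/\big((X-1)^k\big)$ for some $k$, with $\tau$ corresponding to $X$.

Suppose that the abelian $p$-group $M\cong R$ is not cyclic. Then $k\ge2$, so there is a ring homomorphism
$$R\to\mathbb F_p[\varepsilon]/(\varepsilon^2),\qquad\tau\mapsto1+2\varepsilon .$$
It sends $[x]_\tau$ to $x+x(x-1)\varepsilon$. The identity $[\alpha]_\tau[2]_\tau=[\beta]_\tau$ from (5) becomes
$$2\alpha+2\alpha^2\varepsilon=\beta+\beta(\beta-1)\varepsilon .$$
So in $\mathbb F_p$ we have $\beta=2\alpha$ and $2\alpha^2=2\alpha(2\alpha-1)$. As $p$ is odd, $\alpha(\alpha-1)=0$. Therefore the image $\alpha+\alpha(\alpha-1)\varepsilon$ of $\sigma$ lies in $\mathbb F_p$. By the last identity in (5), so does the image $1+2\varepsilon$ of $\tau$. This is a contradiction, so $M$ is cyclic.

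It follows that $\tau c=qc$ for some integer $q$. If $c$ is trivial, take $q=1$. Otherwise $p$ divides $|c|$, and $\tau^n=1$ gives $q\equiv q^n\equiv1\pmod p$. ∎

## 4. The change of coordinate

**Proposition 3.** *Let $s$ be a permutation of $\mathbb Z_n$ fixing $0$, and let $c=[s,t]$. Suppose that $c^n=1$ and $tct^{-1}=c^q$, where $q\in U$. Then $r=1+[c(0)]_q$ is a unit and $s=\varphi_{q,r}$.*

*Proof.* Put $f=f_q$, $d=c(0)$ and $Q=q^d$. We first show that $c$ is a translation in the coordinate $f$.

Evaluating $c^{iq^x}=t^xc^it^{-x}$ at the point $x$ gives
$$c^{iq^x}(x)=x+c^i(0). \tag{6}$$
For $x=d$ this reads $c^{iQ+1}(0)=d+c^i(0)$. Since $[k+1]_Q=[k]_QQ+1$, induction gives $c^{[k]_Q}(0)=kd$ for all $k\ge0$. By (2), $f(kd)=[k]_Qf(d)$. As $[k]_Q$ runs through all of $\mathbb Z_n$, we conclude that
$$f(c^i(0))=i\,f(d)\qquad\text{for all }i .$$
Given $x$, choose $i$ with $iq^x=1$ in $\mathbb Z_n$. Then (6) and (2) give
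$$f(c(x))=f\big(x+c^i(0)\big)=f(x)+q^x\,i\,f(d)=f(x)+f(d).$$

Now $st=cts$, so
$$f(s(x+1))=f\big(s(x)+1\big)+f(d)=q\,f(s(x))+1+f(d)=q\,f(s(x))+r .$$
Since $f(s(0))=0$, it follows that $f(s(x))=r[x]_q$ for all $x$. Finally, $r$ is a unit because $fs$ is surjective. ∎

## 5. Proof of the Theorem

By Propositions 2 and 3, every skew morphism has the form $\varphi_{q,r}$.

Now let $s=\varphi_{q,r}$ for arbitrary $q\in U$ and $r\in\mathbb Z_n^\times$, and let $c=[s,t]$. In the coordinate $y=[x]_q$ we have
$$t:\ y\mapsto qy+1,\qquad s:\ y\mapsto ry,\qquad c:\ y\mapsto y+r-1. \tag{7}$$
In particular $|s|=|r|$, $tct^{-1}=c^q$, and $|c|$ is the additive order of $r-1$.

**(a)** In the coordinate $y$, the permutation $t^{-s(x)}st^x$ is affine and fixes $0$. So it is multiplication by $rq^{x-s(x)}$. By (1), $s$ is a skew morphism if and only if
$$q^{s(x)-x}\in\langle r\rangle\quad\text{for all }x. \tag{8}$$

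If $r\in U$, then (8) holds by (3), because
$$q^{s(x)}-q^x=(q-1)\big([s(x)]_q-[x]_q\big)=(q-1)(r-1)[x]_q .$$

If $r\notin U$, then $s(1)\equiv[s(1)]_q=r\not\equiv1\pmod p$. So $q^{s(1)-1}$ generates the $p$-group $\langle q\rangle$, and (8) holds if and only if $q\in\langle r\rangle$.

**(b)** Suppose that $(q-q')(r-1)=0$. Then $tct^{-1}=c^q=c^{q'}$. Put $d=c(0)$, so that $[d]_q=r-1$ by (7). By the last assertion of Lemma 1, $(q-q')d=0$ in $\mathbb Z_n$. The first assertion then gives $[d]_{q'}=[d]_q=r-1$. Proposition 3, applied with $q'$, shows that $\varphi_{q,r}=\varphi_{q',r}$.

Conversely, suppose that $\varphi_{q,r}=\varphi_{q',r'}$. Then $c^q=tct^{-1}=c^{q'}$, so $(q-q')(r-1)=0$. By the previous paragraph $\varphi_{q',r}=\varphi_{q',r'}$, and evaluating at $1$ gives $r=r'$.

**(c)** Since $U$ is cyclic of order $p^{e-1}$,
$$S:=\sum_{u\in U}|u|=1+\sum_{i=1}^{e-1}(p^i-p^{i-1})p^i=\frac{p^{2e-1}+1}{p+1}.$$
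We count the skew morphisms for each $r$, using (a) and (b).

- The value $r=1$ gives only the identity.
- Let $r\in U$, $r\ne1$. By (3), the additive order of $r-1$ is $|r|$. Every $q\in U$ is allowed, and $q$ matters exactly modulo $|r|$. This gives $|r|/p$ skew morphisms, and the sum over these $r$ is $(S-1)/p$.
- Let $r\notin U$. Then $r=zu$ uniquely, where $u\in U$ and $z$ is one of the $p-2$ non-identity units of order prime to $p$. The allowed $q$ are the elements of $\langle r\rangle\cap U=\langle u\rangle$. They give distinct maps because $r-1$ is a unit. The sum over these $r$ is $(p-2)S$.

The total is
$$1+\frac{S-1}{p}+(p-2)S=\frac{p^{2e-2}+p+(p-2)(p^{2e-1}+1)}{p+1}=\frac{(p-1)(p^{2e-1}-p^{2e-2}+2)}{p+1}.$$
This completes the proof of the Theorem. ∎

## Appendix. The parameters of Kovács and Nedela

We now translate the Theorem into the notation of [9]. Statements and numbering refer to the arXiv version; I have not compared them with the journal version.

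Let $e\ge2$. Let $a$ be multiplication by $1+p$, let $b$ be multiplication by a unit $\omega$ of order $p-1$, and let $b_j=f_{(1+p)^j}$. Then $b_jtb_j^{-1}=ta^j$.

**Skew morphisms of $p$-power order.** For $0\le i,j<p^{e-1}$, the map $s_{i,j}=b_j^{-1}a^ib_j$ of [9] is $\varphi_{q,r}$ with $q=(1+p)^j$ and $r=(1+p)^i$. Since $|\varphi_{q,r}|=|r|$, part (a) shows that these are exactly the skew morphisms of $p$-power order. Since $v((1+p)^m-1)=1+v(m)$, part (b) becomes
$$s_{i,j}=s_{i',j'}\iff i=i'\ \text{ and }\ p^{e-2}\mid i(j-j'). \tag{9}$$
These two statements are Theorems 5 and 3 of [9].

**The other skew morphisms.** Given $i$, put $A=\langle a^i\rangle$, $D=\gcd(i,p^{e-2})$ and $E=p^{e-2}/D$. The *admissible* tuples $(i,j,k,l)$ of [9] with $k\neq0$ are those satisfying
$$0\le i,l<p^{e-1},\quad 0\le j<E,\quad 1\le k\le p-2,\quad E\mid l,\quad a^j,a^l\in A. \tag{10}$$
Theorem 6 of [9] states that the remaining skew morphisms are exactly the maps $s_{i,j,k,l}=b_j^{-1}a^ib^kb_lb_j$ for these tuples.

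This is not correct as printed. For $n=9$ the tuple $(1,0,1,2)$ is admissible, and it gives
$$s(x)=-4\,[x]_{7},\qquad\text{that is,}\qquad s=(1\ 5)(2\ 4)(3\ 6)(7\ 8).$$
Here $s(2)-s(1)=8$ is not in the $\langle s\rangle$-orbit $\{1,5\}$ of $1$, so $s$ is not a skew morphism. The proof in [9] asserts that $b^kb_l$ has order prime to $p$, whereas here $bb_2$ has order $6$.

The repair is to replace $b^kb_l$ by its $p'$-part. Recall that an element of a finite group is uniquely a product of two commuting elements, one of $p$-power order and one of order prime to $p$. These are its *$p$-part* and *$p'$-part*, and both are powers of it.

**Corollary.** *Let $w$ denote the $p'$-part of $b^kb_l$. Then $(i,j,k,l)\mapsto b_j^{-1}a^iwb_j$ is a bijection from the tuples (10) onto the skew morphisms of $\mathbb Z_n$ whose order is not a power of $p$.*

*Proof.* Put $g=b^kb_l$, $u=\omega^k$ and $s=b_j^{-1}a^iwb_j$. Let $P=\langle t\rangle A$, a group of affine maps.

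*The map $s$ is a skew morphism.* Since $E\mid l$, (9) gives $s_{i,l}=s_{i,0}$. So $b_l$, and hence $g$, centralises $A$. Also $gtg^{-1}=t^ua^l\in P$. Thus $g$ and its power $w$ normalise $P$. The group $P\langle w\rangle$ contains $ta^j=b_jtb_j^{-1}$, and its stabiliser of $0$ is $A\langle w\rangle=\langle a^iw\rangle$. So $b_j^{-1}P\langle w\rangle b_j$ contains $t$ and has stabiliser $\langle s\rangle$. Hence $t^{-s(x)}st^x\in\langle s\rangle$ for all $x$, which is (1).

Modulo $p$, the map $g$ induces multiplication by $u\not\equiv1$. This has order prime to $p$, so $w$ induces the same map. In particular $w\ne1$, and $|s|$ is not a power of $p$.

*The map $s$ determines the tuple.* The $p$-part of $s$ is $s_{i,j}$, which determines $i$ and $j$ by (9). So $s$ determines $w$, and the action of $w$ modulo $p$ determines $k$. To recover $l$, write $w=g^h$ with $h\ge1$. Then $u^h\equiv u\pmod p$, so $u^h=u$ because $|u|$ is prime to $p$. As $u-1$ is a unit, $[h]_u=1$ in $\mathbb Z_n$. By induction from $gtg^{-1}=t^ua^l$, the affine map $g^mtg^{-m}$ has linear part $a^{l[m]_u}$ for all $m\ge0$. So $wtw^{-1}$ has linear part $a^l$, which determines $l$.

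*Every such skew morphism occurs.* Fix $i$ and $k$. If $i=0$, there is one pair $(j,l)$. If $i\ne0$, there are $\max(D,E)/D$ values of $j$ and $p^{e-1}/\max(D,E)$ values of $l$. In both cases the number of pairs is $|a^i|$. So there are $(p-2)S$ tuples. By Section 5, this is the number of skew morphisms whose order is not a power of $p$. ∎
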